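\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\renewcommand{\SS}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Optimal Gevrey smoothing for Kac's equation]
{Optimal Gevrey smoothing and exact Gevrey radius\\ for the non-cutoff Kac equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the spatially homogeneous Kac equation, and the Boltzmann equation for Maxwellian molecules, with an angular singularity of order $2s$. For every $0<s<1$, we prove that solutions starting from a probability measure other than a stationary Dirac mass belong to $G^{1/(2s)}$ at all positive times. Neither the entropy nor the energy has to be finite. For Kac's equation with rapidly decaying data we also compute the Gevrey radius exactly, which shows that the index is optimal. The proofs use a maximum principle in the Fourier variable.
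\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

This paper concerns the Cauchy problem for the spatially homogeneous Kac equation
\begin{equation}\label{kac}
\partial_t f=K(f,f),\quad v\in\RR,\ t>0;\qquad f|_{t=0}=f_0 .
\end{equation}
The collision operator is
\[
K(f,g)=\int_{\RR}\int_{-\pi/2}^{\pi/2}\beta(\theta)\{f(v_*')g(v')-f(v_*)g(v)\}\,d\theta\,dv_*,
\]
with $v'=v\cos\theta-v_*\sin\theta$ and $v_*'=v\sin\theta+v_*\cos\theta$. The cross-section $\beta\ge0$ is even, and for some $0<s<1$ and $C_0>0$,
\begin{equation}\label{beta}
\lim_{\theta\to0^+}\theta^{1+2s}\beta(\theta)=C_0,\qquad
\int_\eps^{\pi/2}\beta(\theta)\,d\theta<\infty\quad\text{for all }\eps>0 .
\end{equation}
The usual example is $\beta=C_0|\cos\theta|\,|\sin\theta|^{-1-2s}$.

We write $\hat f(\xi)=\int e^{-iv\cdot\xi}f(dv)$ and $m_r(t)=\int|v|^rf(t,dv)$. A \emph{solution} is a weakly continuous family $(f(t))_{t\ge0}$ of probability measures such that, for some $p\in(2s,2)$,
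\begin{equation}\label{mom}
\sup_{0\le t\le T}m_p(t)<\infty\quad\text{for all }T>0,
\end{equation}
and such that the weak form of the equation holds for the test functions $e^{-iv\cdot\xi}$; see \eqref{bob} below. After normalization of the mass, this includes the weak solutions of finite energy considered in \cite{D95,LX,BHRV}.

For $\alpha>0$, the Gevrey class $G^\alpha(\RR^d)$ consists of the functions $u$ such that $e^{c|\xi|^{1/\alpha}}\hat u\in L^2$ for some $c>0$. We define the \emph{Gevrey radius} of a probability measure by
\[
\rho(f)=\sup\big\{c\ge0;\ e^{c|\xi|^{2s}}\hat f\in L^\infty\big\}\in[0,+\infty].
\]
If $\rho(f)>0$, then $f\in G^{1/(2s)}$. If $f$ has no smooth density, then $\rho(f)=0$.

The $C^\infty$ smoothing effect for \eqref{kac} is due to Desvillettes \cite{D95}. For $s<1/2$ and $f_0\in L^1_{2+2s}\cap L\log L$, Lekrine and Xu \cite{LX} obtained $f(t)\in G^{1/(2s')}$ for $s'<s$ and small $t>0$. Glangetas and Najeme \cite{GN} proved analyticity for $s>1/2$. The strongest result known to us is that of Barbaroux, Hundertmark, Ried and Vugalter \cite{BHRV}. For $f_0\in L^1_2\cap L\log L$ and all $t>0$, they prove
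\[
f(t)\in G^{1/(2\min\{s,s_*\})},\qquad s_*=\log_2(9/5)\approx0.848 .
\]
For $s>s_*$ they reach the index $1/(2s)$ under the additional assumption of a moment of order at least $(2^s-1)/(2(2-2^s))$. This order tends to infinity as $s\to1$.

Our first theorem removes these restrictions and gives an explicit radius. For a probability measure on $\RR$, set
\begin{equation}\label{lam1}
\lambda(f)=2C_0\int_0^\infty\big(1-|\re\hat f(y)|\big)\frac{dy}{y^{1+2s}} .
\end{equation}

\begin{theorem}\label{th1}
Assume \eqref{beta} with $0<s<1$, and let $f$ be a solution of \eqref{kac} with $f_0\ne\delta_0$. Then $\inf_{t\ge0}\lambda(f(t))>0$ and
\begin{equation}\label{lower}
\rho(f(t))\ge\rho(f_0)+\int_0^t\lambda(f(\tau))\,d\tau,\qquad t\ge0 .
\end{equation}
In particular $f(t)\in G^{1/(2s)}(\RR)$ for every $t>0$. Moreover, there is $c>0$ such that for every $T>0$,
\[
|\hat f(t,\xi)|\le C_T\,e^{-ct|\xi|^{2s}},\qquad 0\le t\le T,\ \xi\in\RR .
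\]
\end{theorem}

The measure $\delta_0$ is a stationary solution, so it must be excluded. When the initial datum decays fast enough, the radius can be computed. Put
\[
\kappa=2C_0\int_0^\infty\frac{1-\cos y}{y^{1+2s}}\,dy=\frac{\pi C_0}{\Gamma(1+2s)\sin\pi s}.
\]

\begin{theorem}\label{th2}
In addition to the hypotheses of Theorem \ref{th1}, assume that
\begin{equation}\label{tail}
\int e^{a_0|v|^\gamma}f_0(dv)<\infty\quad\text{for some }a_0>0,\ \gamma\in(2s,2].
\end{equation}
Then, for every $t\ge0$,
\begin{equation}\label{exact}
\rho(f(t))=\rho(f_0)+\kappa\int_0^t\int_\RR|v|^{2s}f(\tau,dv)\,d\tau .
\end{equation}
If $\rho(f_0)<\infty$, in particular if $f_0$ is not smooth, then $f(t)\notin G^\alpha(\RR)$ for all $t>0$ and all $\alpha<1/(2s)$.
\end{theorem}

\begin{remark}\label{rem1}
{\bf 1)} The datum $f_0=\frac12\mathbf 1_{[-1,1]}$ satisfies the hypotheses of \cite{LX,BHRV}. The corresponding solution has Gevrey index exactly $1/(2s)$ at every positive time.

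{\bf 2)} If \eqref{tail} holds and $\re\hat f_0\ge0$, for instance if $f_0=(1-|v|)_+$, then \eqref{lower} is an equality. So the constant in \eqref{lam1} cannot be increased.
\end{remark}

We turn to the Boltzmann equation for Maxwellian molecules in dimension $d\ge2$,
\begin{equation}\label{bol}
\partial_tf=\int_{\RR^d}\int_{\SS^{d-1}}b\Big(\frac{v-v_*}{|v-v_*|}\cdot\sigma\Big)\{f(v_*')f(v')-f(v_*)f(v)\}\,d\sigma\,dv_*,
\end{equation}
where now $v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma$ and $v'_*=v+v_*-v'$. We assume that $b\ge0$ and that
\begin{equation}\label{bb}
\beta(\theta)=|\SS^{d-2}|\sin^{d-2}(2\theta)\,b(\cos2\theta),\qquad0<\theta\le\pi/2,
\end{equation}
satisfies \eqref{beta}. Solutions are defined as above; for existence and uniqueness, including the case of infinite energy, see \cite{TV,CK,MWY}. Let $\langle\,\cdot\,\rangle_e$ denote the mean over the unit vectors $\omega$ orthogonal to $e$, and set
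\begin{equation}\label{lamd}
\lambda(f)=2C_0\min_{e\in\SS^{d-1}}\int_0^\infty\big\langle1-|\hat f(y\omega)|\big\rangle_e\,\frac{dy}{y^{1+2s}} .
\end{equation}

\begin{theorem}\label{th3}
Let $d\ge2$ and $0<s<1$. Let $f$ be a solution of \eqref{bol} whose initial datum $f_0$ is not a Dirac mass.

{\bf 1)} Inequality \eqref{lower} holds, and $\lambda(f(t))\ge c\min\{t,1\}$ for some $c>0$. If $f_0$ is not carried by a straight line, then $\inf_{t\ge0}\lambda(f(t))>0$. In all cases $f(t)\in G^{1/(2s)}(\RR^d)$ for every $t>0$.

{\bf 2)} If $f$ is radially symmetric and \eqref{tail} holds, then
\[
\rho(f(t))=\rho(f_0)+\kappa\int_0^t\int_{\RR^d}|v_1|^{2s}f(\tau,dv)\,d\tau .
\]
If also $\rho(f_0)<\infty$, then $f(t)\notin G^\alpha(\RR^d)$ for all $t>0$ and all $\alpha<1/(2s)$.
\end{theorem}

The Gevrey smoothing conjecture, formulated in \cite{BHRV} after Desvillettes and Wennberg \cite{DW}, predicts the index $1/(2s)$ for all data in $L^1_2\cap L\log L$. For \eqref{bol}, it is proved in \cite{BHRV} when $s\le\log_2(5/3)$, and when $s\le s_*$ if $b$ is bounded away from its singularity. Larger indices had been obtained in \cite{LX} for radial solutions and in \cite{ZY} for general ones. Theorem \ref{th3} settles the remaining range of the conjecture for Maxwellian molecules. For measure data, smoothing in $H^\infty$ was proved in \cite{MY,MWY}; see \cite{TW} for Debye--Yukawa kernels. Near equilibrium, Gelfand--Shilov smoothing is obtained in \cite{LMPX}, and the radius is estimated for inhomogeneous equations in \cite{CCX,LLW}. We know of no earlier identity of the type \eqref{exact}. We make no claim about this identity without \eqref{tail}, or for non-radial solutions of \eqref{bol}.

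The restriction on $s$ in \cite{BHRV} comes from converting weighted $L^2$ bounds on $\hat f$ into pointwise bounds. We avoid this step by comparing $|\hat f|$ with a barrier at a first point of contact. Such arguments are used in the velocity variable in \cite{Sil}, and pointwise Fourier estimates for \eqref{kac} go back to \cite{D95}. We borrow three further ideas. Desvillettes, Furioli and Terraneo \cite{DFT} propagated Gevrey regularity with a subadditive weight that is quadratic at low frequency; our weight is theirs, with a coefficient that grows in time. The fact that the equation is closed on balls in $\xi$, and the strict subadditivity used in Step 2 of Section \ref{sec4}, are exploited in \cite{BHRV}. The weight $|\xi|^p$ comes from the Fourier metrics of \cite{TV,CK}.

\section{Fourier analysis of the collision operators}\label{sec2}

We treat both equations together, with $d=1$ standing for \eqref{kac}. Let $\varphi=\hat f$, let $x=|\xi|$, and let $d\nu=2\beta(\theta)\,d\theta$ on $(0,\pi/2]$. If $d=1$, put
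\[
\psi=\re\varphi,\qquad\xi^+=\xi\cos\theta,\qquad\xi^-=\xi\sin\theta,
\]
and ignore the brackets $\langle\,\cdot\,\rangle$ below. If $d\ge2$, put $e=\xi/x$, $\langle\,\cdot\,\rangle=\langle\,\cdot\,\rangle_e$ and
\[
\psi=\varphi,\qquad\xi^+=x\cos\theta\,(e\cos\theta+\omega\sin\theta),\qquad\xi^-=x\sin\theta\,(e\sin\theta-\omega\cos\theta).
\]
In both cases $|\psi|\le|\varphi|\le1$, $|\xi^+|=x\cos\theta$ and $|\xi^-|=x\sin\theta$. By Bobylev's formula \cite{Bob}, the weak form of the equation is the time integral of
\begin{equation}\label{bob}
\partial_t\varphi(t,\xi)=\int\Big\{\big\langle\psi(t,\xi^-)\varphi(t,\xi^+)\big\rangle-\varphi(t,\xi)\Big\}\,d\nu .
\end{equation}
The same equation holds with $\psi$ in place of $\varphi$. By weak continuity, $\varphi$ is jointly continuous. From \eqref{beta} we have, for $0<\eps\le1$,
\begin{equation}\label{nu}
\int\theta^p\,d\nu<\infty,\qquad\int_\eps^{\pi/2}d\nu\le C\eps^{-2s},\qquad\int_0^\eps\theta^2\,d\nu\le C\eps^{2-2s}.
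\end{equation}

\begin{lemma}\label{lem21}
For $0\le t\le T$,
\begin{gather}
0\le1-|\psi(\xi)|\le1-\re\varphi(\xi)\le C\min\{1,x^p\},\label{low}\\
\big|\langle\psi(\xi^-)\varphi(\xi^+)\rangle-\varphi(\xi)\big|\le C\theta^p(1+x^p),\label{dom}\\
|\psi(\xi^-)\psi(\xi^+)-\psi(\xi)|\le C\theta^px^p\quad\text{if }d=1.\label{dom1}
\end{gather}
Consequently $\varphi$ is $C^1$ in $t$, equation \eqref{bob} holds pointwise, and $t\mapsto\lambda(f(t))$ is continuous.
\end{lemma}

\begin{proof}
We use \eqref{mom} and the inequality $\min\{2,y\}\le2y^{p/2}$ for $y\ge0$. Estimate \eqref{low} follows from $1-\cos y\le\min\{2,y^2\}$. If $d=1$, then \eqref{dom} and \eqref{dom1} follow from \eqref{low} and from
\[
|e^{-iy\cos\theta}-e^{-iy}|\le\min\{2,|y|\theta^2\},\qquad|\cos(y\cos\theta)-\cos y|\le\min\{2,y^2\theta^2\}.
\]
If $d\ge2$, then $\xi^+=\xi-\xi^-$ and $\langle\xi^-\rangle=\xi\sin^2\theta$. With $w=v-v_*$, the left side of \eqref{dom} is therefore at most
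\[
\iint\big|\langle e^{iw\cdot\xi^-}\rangle-1\big|\,f(dv)f(dv_*)\le\iint\min\big\{2,\theta^2(|w|x+|w|^2x^2)\big\}f(dv)f(dv_*),
\]
which gives \eqref{dom}. The last assertions follow by dominated convergence.
\end{proof}

When $d=1$, Tonelli's theorem gives
\begin{equation}\label{ton}
\kappa\,m_{2s}(t)=2C_0\int_0^\infty\big(1-\psi(t,y)\big)\frac{dy}{y^{1+2s}}\ge\lambda(f(t)),
\end{equation}
and this function of $t$ is continuous by \eqref{low}. The next lemma computes the damping produced by angles of order $1/x$.

\begin{lemma}\label{lem22}
Fix $R\ge1$ and $T>0$. As $x\to\infty$, uniformly in $t\in[0,T]$ and in the direction of $\xi$,
\begin{equation}\label{damp}
x^{-2s}\int_0^{R/x}\big\langle1-|\psi(t,\xi^-)|\big\rangle\,d\nu\ge\lambda(f(t))-CR^{-2s}-o(1),
\end{equation}
and, if $d=1$,
\begin{equation}\label{damp1}
\Big|x^{-2s}\int_0^{R/x}\big(1-\psi(t,\xi^-)\big)\,d\nu-\kappa\,m_{2s}(t)\Big|\le CR^{-2s}+o(1).
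\end{equation}
Here $C$ depends only on $C_0$ and $s$.
\end{lemma}

\begin{proof}
Put $\theta=y/x$. Uniformly for $0<y\le R$, we have
\[
x^{-2s}d\nu=2C_0(1+o(1))\,y^{-1-2s}dy.
\]
Also $|\xi^-|\le y$, and $\xi^-\to-y\omega$ uniformly (for $d=1$, $|\xi^-|\to y$ and $\psi$ is even). The function $\psi$ is uniformly continuous on compact sets, and \eqref{low} controls the contribution of small $y$. Hence the two normalized integrals converge uniformly to the integrals in \eqref{lam1} or \eqref{lamd}, and in \eqref{ton}, restricted to $0<y<R$. The range $y>R$ contributes at most $CR^{-2s}$.
\end{proof}

We now state the maximum principle.

\begin{lemma}\label{lem23}
Let $u$ be $\varphi$ or $\psi$, and let $0<x_0<N$. Let $B$ be a real continuous function on $[t_0,T]\times\{|\xi|\le N\}$ which is $C^1$ in $t$. Assume that $|u|\le B$ when $|\xi|\le x_0$, and that $|u|<B$ when $t=t_0$ and $x_0\le|\xi|\le N$.

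Then either $|u|\le B$ on the whole set, or there is a point $(t,\xi)$ with $|\xi|\ge x_0$ such that $|u(t,\cdot)|\le B(t,\cdot)$ on the ball, $|u(t,\xi)|=B(t,\xi)$, and
\begin{equation}\label{contact}
\partial_tB(t,\xi)\le\int\Big\{\big\langle|\psi(t,\xi^-)|\,|u(t,\xi^+)|\big\rangle-B(t,\xi)\Big\}\,d\nu .
\end{equation}
\end{lemma}

\begin{proof}
Suppose the first alternative fails. By compactness there is a first time $t>t_0$ at which $|u|=B$ at some $\xi$ with $x_0\le|\xi|\le N$. Choose $\zeta\in\mathbb C$ with $|\zeta|=1$ and $\zeta u(t,\xi)=|u(t,\xi)|$. The function $\tau\mapsto\re\zeta u(\tau,\xi)-B(\tau,\xi)$ is negative for $\tau<t$ and vanishes at $t$. Thus $\partial_tB\le\re\zeta\partial_tu$ at $(t,\xi)$, and \eqref{bob} gives \eqref{contact}. By \eqref{dom}, the negative part of the integrand in \eqref{contact} is integrable.
\end{proof}

We shall use the following elementary fact: if $a_j,b_j\ge0$ and $0\le y_j\le\min\{1,a_j+b_j\}$ for $j=1,2$, then
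\begin{equation}\label{elem}
y_1y_2\le\min\{y_1,a_1\}\,y_2+b_1\le a_1a_2+b_1+b_2 .
\end{equation}
As a first application we recover, in our class of solutions, the classical propagation of Gaussian bounds (compare \cite{Bob,DFT}).

\begin{lemma}\label{lem24}
If $c>0$ and $|\psi(t_0,\xi)|\le e^{-c|\xi|^2}$ for $|\xi|\le N$, then the same bound holds for all $t\ge t_0$. In particular $\inf_{t\ge t_0}\lambda(f(t))>0$.
\end{lemma}

\begin{proof}
Take $\mu>\int\sin^p\theta\,d\nu$, $\delta>0$ and $B=e^{-cx^2}+\delta e^{\mu t}x^p$. Since $p<2$, we have $B\ge1$ near $\xi=0$, so Lemma \ref{lem23} applies to $u=\psi$. At a contact point, \eqref{elem} gives
\[
|\psi(\xi^-)|\,|\psi(\xi^+)|\le B(t,\xi)+\delta e^{\mu t}x^p\sin^p\theta .
\]
Then \eqref{contact} implies $\mu\le\int\sin^p\theta\,d\nu$, which is false. Hence $|\psi|\le B$, and we let $\delta\to0$. Finally, $\lambda(f(t))\ge2C_0\int_0^N(1-e^{-cy^2})y^{-1-2s}dy$.
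\end{proof}

\section{Gevrey regularizing effect with the critical index}\label{sec3}

For $\eta>0$, set
\[
h(x)=h_\eta(x)=\min\{\eta x^2,x^{2s}\}.
\]
Then $x^{2s}-C_\eta\le h(x)\le x^{2s}$, and $0\le h'(x)\le2x^{2s-1}$ almost everywhere. Since $h(x)/x^2$ is non-increasing, we have $h(x\cos\theta)\ge h(x)\cos^2\theta$ and $h(x\sin\theta)\ge h(x)\sin^2\theta$. Therefore
\begin{equation}\label{sub}
h(x)-h(x\cos\theta)\le\min\big\{h(x\sin\theta),\ \theta^2x^{2s}\big\}.
\end{equation}
The same inequality holds for the function $x^{2s}$.

\begin{proposition}\label{prop31}
Let $d\ge1$ and assume that $\lambda(f(t))>0$ on $[t_0,T]$. Let $r_0\ge0$ be such that $e^{r_0|\xi|^{2s}}\varphi(t_0,\cdot)$ is bounded. For $0<\eps<1$, put
\[
r(t)=r_0+(1-\eps)\int_{t_0}^t\lambda(f(\tau))\,d\tau .
\]
Then $|\varphi(t,\xi)|\le Ce^{-r(t)|\xi|^{2s}}$ on $[t_0,T]\times\RR^d$.
\end{proposition}

\begin{proof}
Let $\lambda_*=\min_{[t_0,T]}\lambda(f(t))>0$, and fix $M>\sup_\xi e^{r_0|\xi|^{2s}}|\varphi(t_0,\xi)|$, so that $M>1$. Consider the barrier
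\[
B(t,\xi)=Me^{-r(t)h_\eta(x)} .
\]
We will choose $R$, then $\Lambda\ge R$, and then $\eta$. The constants and error terms below do not depend on $\eta$ or $N$.

Suppose that $(t,\xi)$ is a contact point as in Lemma \ref{lem23}, for $u=\varphi$, with $\Lambda\le x\le N$. Divide \eqref{contact} by $B(t,\xi)$, and use $|\varphi(\xi^+)|\le B(\xi^+)$ and $h\le x^{2s}$. This gives
\begin{equation}\label{key}
-(1-\eps)\lambda(f(t))\,x^{2s}\le\int\Big\{\big\langle|\psi(\xi^-)|\big\rangle\,e^{r(t)(h(x)-h(x\cos\theta))}-1\Big\}\,d\nu=I_1+I_2,
\end{equation}
where $I_1$ and $I_2$ are the integrals over $\theta\le R/x$ and $\theta>R/x$.

In $I_2$ we use the barrier a second time, in the form $|\psi(\xi^-)|\le Me^{-r(t)h(x\sin\theta)}$. By \eqref{sub} the integrand is at most $M$, so \eqref{nu} gives
\[
I_2\le CMR^{-2s}x^{2s}.
\]

In $I_1$ the exponent is at most $r(T)\theta^2x^{2s}\le r(T)R^2x^{2s-2}$. Since $s<1$, this is at most $1$ when $\Lambda$ is large. Hence, by \eqref{nu} and \eqref{damp},
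\begin{align*}
I_1&\le-\int_0^{R/x}\big\langle1-|\psi(\xi^-)|\big\rangle\,d\nu+2r(T)x^{2s}\int_0^{R/x}\theta^2\,d\nu\\
&\le x^{2s}\big(-\lambda(f(t))+CR^{-2s}+o(1)\big),
\end{align*}
where $o(1)\to0$ as $x\to\infty$ with $R$ fixed, uniformly in $t$ and in the direction of $\xi$.

Inserting both bounds in \eqref{key}, we obtain
\[
\eps\lambda_*\le C(M+1)R^{-2s}+o(1).
\]
Choose $R$, and then $\Lambda$, so large that this is false for all $x\ge\Lambda$. Next choose $\eta$ so small that $Me^{-r(T)\eta\Lambda^2}\ge1$. Then $|\varphi|\le1\le B$ for $x\le\Lambda$, and $|\varphi|<B$ at $t=t_0$. So Lemma \ref{lem23} applies with $x_0=\Lambda$ and any $N>\Lambda$, and its second alternative is excluded. We conclude that
\[
|\varphi|\le B\le Me^{r(T)C_\eta}e^{-r(t)x^{2s}}.\qedhere
\]
\end{proof}

\noindent\textbf{End of proof of Theorem \ref{th1}.}
Since $f_0\neq\delta_0$, we can choose $N$ so small that $\psi(0,\cdot)>0$ on $[-N,N]$ and $c=\frac14\int_{|v|\le1/N}v^2f_0(dv)>0$. As $1-\cos y\ge y^2/4$ for $|y|\le1$, we get
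\[
0<\psi(0,\xi)\le1-c\xi^2\le e^{-c\xi^2},\qquad|\xi|\le N .
\]
Lemma \ref{lem24} gives $\inf_{t\ge0}\lambda(f(t))>0$. Apply Proposition \ref{prop31} with $t_0=0$, taking any $0\le r_0<\rho(f_0)$, or $r_0=0$ if $\rho(f_0)=0$. Letting $r_0\to\rho(f_0)$ and $\eps\to0$ proves \eqref{lower}. The choice $r_0=0$, $\eps=1/2$ gives the last estimate. \qed

\section{The exact Gevrey radius}\label{sec4}

In this section $d=1$ and the hypotheses of Theorem \ref{th2} hold. Since $\varphi(t,-x)=\overline{\varphi(t,x)}$, it suffices to consider $x\ge0$. Put
\[
A(t)=\kappa\int_0^tm_{2s}(\tau)\,d\tau .
\]
By \eqref{ton} and Theorem \ref{th1}, $A'$ is continuous and positive. We will show that, at a contact point, the equation reduces to $\partial_t\varphi=-A'(t)x^{2s}\varphi$ up to a small relative error. This allows us to use barriers in both directions of time.

We first need the propagation of \eqref{tail}. Results of this kind are known \cite{Bob,PT}; we include a proof that covers our solutions and our range of $\gamma$.

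\begin{lemma}\label{lem41}
There is $a>0$ such that $\int e^{a|v|^\gamma}f(t,dv)\le2$ for all $t\ge0$. If $\psi(0,\cdot)\ge0$, then $\psi\ge0$ at all times.
\end{lemma}

\begin{proof}
Let $Z_k=L^k(k!)^{2/\gamma-1}$. Let $\mathcal C$ be the set of even probability measures whose moment of order $2k$ is at most $(2k-1)!!\,Z_k$ for every $k\geq1$. Recall that $k!\le(2k-1)!!\le2^kk!$. By \eqref{tail}, the even part of $f_0$ lies in $\mathcal C$ if $L$ is large. Conversely, every $g\in\mathcal C$ satisfies $\int|v|^{\gamma k}g\le(2L)^{\gamma k/2}k!$ by H\"older's inequality. Hence $\int e^{a|v|^\gamma}g\le2$ with $a=\frac12(2L)^{-\gamma/2}$. It is therefore enough to prove that the even part of $f(t)$, whose Fourier transform is $\psi(t,\cdot)$, lies in $\mathcal C$.

The set $\mathcal C$ is weakly closed and stable under mixtures. Let $X,Y$ be independent random variables with laws in $\mathcal C$. Since $Z_jZ_{k-j}\le Z_k$,
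\[
\mathbb E(X\cos\theta+Y\sin\theta)^{2k}\le(2k-1)!!\sum_{j=0}^k\binom kj\cos^{2j}\theta\,\sin^{2k-2j}\theta\;Z_jZ_{k-j}\le(2k-1)!!\,Z_k .
\]
So the law of $X\cos\theta+Y\sin\theta$ is in $\mathcal C$.

Now restrict $\nu$ to $[\eps,\pi/2]$, and let $n$ be its total mass there. The corresponding cutoff equation with datum $\psi^{(0)}=\psi(0,\cdot)$ is solved by Wild's sum
\begin{gather*}
\psi_\eps(t)=\sum_{k\ge0}e^{-nt}(1-e^{-nt})^k\psi^{(k)},\\
\psi^{(k+1)}(\xi)=\frac1{n(k+1)}\sum_{j=0}^k\int_\eps^{\pi/2}\psi^{(j)}(\xi^+)\psi^{(k-j)}(\xi^-)\,d\nu .
\end{gather*}
Thus $\psi_\eps(t)$ is the Fourier transform of an element of $\mathcal C$, and it is nonnegative if $\psi^{(0)}$ is.

By \eqref{low}, $E(t)=\sup_{\xi\neq0}|\psi-\psi_\eps|/|\xi|^p$ is bounded on $[0,T]$. Let $\mu=\int\sin^p\theta\,d\nu$. Subtracting the two equations and using \eqref{dom1}, we find
\[
|(\partial_t+n)(\psi-\psi_\eps)|\le\Big((n+\mu)E(t)+C\int_0^\eps\theta^p\,d\nu\Big)|\xi|^p .
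\]
Gronwall's lemma gives $E(t)\le Cte^{\mu t}\int_0^\eps\theta^p\,d\nu$. Hence $\psi_\eps\to\psi$ pointwise, and both assertions follow.
\end{proof}

The next estimate is a local form of Bernstein's inequality. Its constant is polynomial in $x$, so there is no loss in the exponential rate. Set $\chi=2s/\gamma$, so that $s\le\chi<1$.

\begin{lemma}\label{lem42}
Let $D\ge1$, $x\ge2$ and $\ell\ge e^{-Dx^{2s}}$. Suppose that
\begin{equation}\label{H1}
|\varphi(t,y)|\le\ell\exp\big(Dx^{2s-1}|y-x|\big)\quad\text{for }|y-x|\le x/2 .
\end{equation}
Then $|\partial_y\varphi(t,y)|\le Cx^\chi\ell$ for $|y-x|\le x^{-\chi}$, where $C$ depends only on $s,\gamma,a,D$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem41}, we can choose $V=C'x^\chi$, with $C'=C'(s,\gamma,a,D)$, so that
\begin{equation}\label{cut}
\int_{|v|>V}(1+|v|)f(t,dv)\le e^{-Dx^{2s}}\le\ell .
\end{equation}
The entire function $F(z)=\int_{|v|\le V}e^{-ivz}f(t,dv)$ satisfies $|F(z)|\le e^{V|\operatorname{Im}z|}$. From \eqref{H1}, \eqref{cut} and $|\varphi|\le1\le\ell e^{Dx^{2s}}$, we get
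\[
|F(y)|\le2\ell\exp\big(2Dx^{2s-1}\min\{|y-x|,x\}\big)\quad\text{for all }y\in\RR .
\]
The functions $e^{\pm iVz}F(z)$ are bounded and holomorphic in the upper and lower half-planes respectively. The logarithms of their moduli are therefore at most the Poisson integrals of their boundary values. For $z=z_1+iz_2$ with $z_2\neq0$, this gives
\[
\log\frac{|F(z)|}{2\ell}\le V|z_2|+2Dx^{2s-1}\Big(|z_1-x|+\int_\RR\frac{\min\{|z_2y|,x\}}{\pi(1+y^2)}\,dy\Big).
\]
If $|z-x|\le2x^{-\chi}$, the expression in parentheses is at most $Cx^{-\chi}\log x$. Since $\chi\ge s>2s-1$, the right side is then bounded. So $|F|\le C\ell$ on this disc, and Cauchy's inequality gives $|F'(y)|\le Cx^\chi\ell$ for $|y-x|\le x^{-\chi}$. Finally, $|\partial_y\varphi-F'|\le\ell$ by \eqref{cut}.
\end{proof}

\begin{proposition}\label{prop43}
Given $T>0$, $D\ge1$ and $\eps>0$, there is $\Lambda$ with the following property. Let $0\le t\le T$, $x\ge\Lambda$ and $\ell\ge e^{-Dx^{2s}}$. Assume \eqref{H1} and
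\begin{equation}\label{H2}
|\varphi(t,x\cos\theta)\,\varphi(t,x\sin\theta)|\le D\ell\quad\text{for }0\le\theta\le\pi/2 .
\end{equation}
Then
\[
\big|\partial_t\varphi(t,x)+A'(t)x^{2s}\varphi(t,x)\big|\le\frac\eps2A'(t)x^{2s}\ell .
\]
\end{proposition}

\begin{proof}
By \eqref{bob}, $\partial_t\varphi+A'x^{2s}\varphi=J_1+J_2+J_3$, where
\begin{align*}
J_1&=\int_{R/x}^{\pi/2}\{\psi(x\sin\theta)\varphi(x\cos\theta)-\varphi(x)\}\,d\nu,\\
J_2&=\int_0^{R/x}\psi(x\sin\theta)\{\varphi(x\cos\theta)-\varphi(x)\}\,d\nu,\\
J_3&=\varphi(x)\Big\{A'(t)x^{2s}-\int_0^{R/x}\big(1-\psi(x\sin\theta)\big)\,d\nu\Big\}.
\end{align*}
Note that $|\varphi(x)|\le\ell$ by \eqref{H1}. Hence \eqref{H2}, \eqref{nu} and \eqref{damp1} give
\[
|J_1|+|J_3|\le\big(CDR^{-2s}+o(1)\big)x^{2s}\ell .
\]
For $\theta\le R/x$ and $x$ large, we have $x-x\cos\theta\le x\theta^2/2\le x^{-\chi}$. Lemma \ref{lem42} then yields
\[
|J_2|\le Cx^{1+\chi}\ell\int_0^{R/x}\theta^2\,d\nu\le CR^{2-2s}x^{\chi-1}\,x^{2s}\ell .
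\]
Since $\chi<1$ and $\min_{[0,T]}A'>0$, it suffices to take $R$, and then $\Lambda$, large.
\end{proof}

\noindent\textbf{End of proof of Theorem \ref{th2}.}
Fix $T>0$. We use three barriers of the form
\[
B=B_1+B_2,\qquad B_1=Me^{-r(t)x^{2s}-q(t)h_\eta(x)},\qquad B_2=\delta e^{w(t)x^{2s}},
\]
where $M\ge1$, $\delta>0$, $0\le r,q\le D_0$ and $1\le w\le D_0$ on $[0,T]$. Because of the term $B_2$, the set $\{|\varphi|\ge B\}$ is compact in $[0,T]\times[0,\infty)$. We call $(t,x)$ a contact point if $|\varphi(t,\cdot)|\le B(t,\cdot)$ on $[0,\infty)$, with equality at $x$.

We have $B\ge e^{-2D_0x^{2s}}$ and $|\partial_x\log B|\le4D_0x^{2s-1}$. So at a contact point, \eqref{H1} and $\ell\ge e^{-Dx^{2s}}$ hold with $\ell=B(t,x)$ and any $D\ge8D_0$. If \eqref{H2} also holds and $x\ge\Lambda(T,D,\eps)$, then Proposition \ref{prop43} gives
\begin{equation}\label{two}
-\Big(1+\frac\eps2\Big)A'(t)x^{2s}B\le\partial_t|\varphi|\le-\Big(1-\frac\eps2\Big)A'(t)x^{2s}B
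\end{equation}
at that point. Here $|\varphi|$ is differentiable in $t$ because it equals $B>0$. Moreover, by \eqref{elem} and \eqref{sub}, at any contact point
\begin{equation}\label{prod}
|\varphi(x\cos\theta)\varphi(x\sin\theta)|\le MB_1(x)+2B_2(x).
\end{equation}
Thus \eqref{H2} always holds with $D\geq M+2$. In each step below, $D$ and $\Lambda$ are independent of $\eta$ and $\delta$.

\smallskip
\emph{Step 1: the forward estimate.} Let $0<\eps<1$, and let $r_0\ge0$ and $M$ satisfy $M>\sup_xe^{r_0x^{2s}}|\varphi(0,x)|$. Take
\[
r=0,\qquad q=r_0+(1-\eps)A,\qquad w=1 .
\]
Fix $D=8D_0+M+2$ and the corresponding $\Lambda$. Then choose $\eta$ so small that $B_1>1$ for $x\le\Lambda$.

We have $|\varphi|<B$ at $t=0$. If $\{|\varphi|\ge B\}$ is not empty, its earliest time $t>0$ provides a contact point with $x>\Lambda$. There,
\[
\partial_t|\varphi|\ge\partial_tB\ge-(1-\eps)A'x^{2s}B,
\]
which contradicts \eqref{two}. Letting $\delta\to0$, we obtain, for some $C_1\ge1$,
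\begin{equation}\label{fw}
|\varphi(t,x)|\le C_1e^{-(r_0+(1-\eps)A(t))x^{2s}},\qquad0\le t\le T .
\end{equation}
It follows that $\rho(f(T))\ge\rho(f_0)+A(T)$.

For the opposite inequality, it is enough to show that if $c>0$ and $\rho(f(T))>A(T)+c$, then $\rho(f_0)\ge c$. Fix such a $c$, and choose $\eps>0$ so small that
\[
(1+\eps)A(T)+c<\rho(f(T)),\qquad2^{s-1}(1+\eps)\le1-\eps .
\]
In the next two steps we take
\[
r(t)=(1+\eps)A(t),\qquad w(t)=1+r(T)-r(t),
\]
and $q$ is constant. Consequently
\begin{equation}\label{dB}
\partial_tB=-(1+\eps)A'(t)x^{2s}B .
\end{equation}

\smallskip
\emph{Step 2: a first backward estimate.} Take $q=0$. Here we need \eqref{H2} with a constant independent of $M$. For $\theta\le\pi/4$,
\[
r(t)(1-\cos^{2s}\theta)\le r(t)\sin^2\theta\le2^{s-1}r(t)\sin^{2s}\theta\le(1-\eps)A(t)\sin^{2s}\theta .
\]
By \eqref{fw} with $r_0=0$, this implies $|\varphi(x\sin\theta)|B_1(x\cos\theta)\le C_1B_1(x)$. Also $|\varphi(x\sin\theta)|B_2(x\cos\theta)\le B_2(x)$. For $\theta\ge\pi/4$ we exchange the roles of sine and cosine. So \eqref{H2} holds at contact points with $D=8D_0+C_1$, and the corresponding $\Lambda$ does not depend on $M$.

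Now choose $M$ so large that $B_1>1$ for $x\le\Lambda$, and $B_1>|\varphi|$ at $t=T$. If $\{|\varphi|\ge B\}$ is not empty, its \emph{latest} time $t<T$ provides a contact point with $x>\Lambda$. There $\partial_t|\varphi|\le\partial_tB$, which is incompatible with \eqref{dB} and \eqref{two}. Letting $\delta\to0$, we obtain, for some $C_2\ge1$,
\begin{equation}\label{bw}
|\varphi(t,x)|\le C_2e^{-r(t)x^{2s}},\qquad0\le t\le T .
\end{equation}

\smallskip
\emph{Step 3: the radius at time zero.} Take $q=c$ and fix
\[
M>\max\Big\{C_2,\ \sup_xe^{(r(T)+c)x^{2s}}|\varphi(T,x)|\Big\}.
\]
Using \eqref{prod}, fix $D=8D_0+M+2$ and the corresponding $\Lambda$. Then choose $\eta$ so small that $Me^{-c\eta\Lambda^2}>C_2$. By \eqref{bw}, $|\varphi|<B_1$ for $x\le\Lambda$. The same inequality holds at $t=T$ for all $x$, by the choice of $M$.

As in Step 2, a latest contact point would contradict \eqref{dB} and \eqref{two}. Letting $\delta\to0$ and taking $t=0$, we find $|\varphi(0,x)|\le Me^{-ch_\eta(x)}$. Hence $\rho(f_0)\ge c$, and \eqref{exact} is proved.

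\smallskip
It remains to prove the last assertion. By Lemma \ref{lem41}, $\varphi(t,\cdot)$ is Lipschitz. In any dimension $d$, a Lipschitz function bounded by $1$ satisfies
\begin{equation}\label{lip}
|\varphi(\xi)|^{d+2}\le C\int_{|\xi'-\xi|\le1}|\varphi(\xi')|^2\,d\xi' .
\end{equation}
So $f(t)\in G^\alpha$ implies $|\varphi(t,\xi)|\le Ce^{-c'|\xi|^{1/\alpha}}$ for some $c'>0$. If $\alpha<1/(2s)$, this forces $\rho(f(t))=\infty$. By \eqref{exact}, that is impossible when $\rho(f_0)<\infty$. \qed

\smallskip
If $\re\hat f_0\ge0$, then $\psi\ge0$ by Lemma \ref{lem41}, so equality holds in \eqref{ton}. Together with \eqref{exact}, this proves part 2) of Remark \ref{rem1}.

\section{Boltzmann equations for Maxwellian molecules}\label{sec5}

Let $d\ge2$. Proposition \ref{prop31} is already available, so we only have to bound $\lambda(f(t))$ from below. Note that $\lambda(f_0)=0$ if and only if $|\hat f_0|=1$ on some hyperplane $e^\perp$, that is, if and only if $f_0$ is carried by a line. The next lemma shows that this degeneracy disappears at once. It is a pointwise counterpart of the time-degenerate coercivity of Morimoto and Yang \cite{MY}.

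\begin{lemma}\label{lem51}
If $f_0$ is not a Dirac mass, there are $c,\mu,N>0$ such that
\[
|\varphi(t,\xi)|\le1-c\,te^{-\mu t}|\xi|^2,\qquad t\ge0,\ |\xi|\le N .
\]
\end{lemma}

\begin{proof}
For $|\xi|\le N$,
\[
1-|\hat f_0(\xi)|\ge\frac{1-|\hat f_0(\xi)|^2}2\ge\frac18\iint_{|v-v_*|\le1/N}\big((v-v_*)\cdot\xi\big)^2f_0(dv)f_0(dv_*).
\]
If $N$ is small, the right side is not identically zero. It then equals $c_0P(\xi)$, where $c_0>0$ and $P$ is a nonnegative quadratic form of trace one. Put
\[
\mu=3\int\sin^2\theta\,d\nu,\qquad k=\frac1{2(d-1)}\int\sin^2\theta\cos^2\theta\,d\nu,\qquad P_t(\xi)=P(\xi)+kt|\xi|^2 .
\]
Since $\langle P(\omega)\rangle=(1-P(e))/(d-1)$, we have
\[
\langle P(\xi^+)\rangle=\cos^4\theta\,P(\xi)+\frac{\sin^2\theta\cos^2\theta}{d-1}\big(|\xi|^2-P(\xi)\big).
\]
Using $1-\cos^4\theta\le2\sin^2\theta$ and $|\xi^+|=|\xi|\cos\theta$, we deduce that
\begin{equation}\label{quad}
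\int\big\langle P_t(\xi)-P_t(\xi^+)\big\rangle\,d\nu\le\mu P_t(\xi)-2k|\xi|^2 .
\end{equation}
Apply Lemma \ref{lem23} on any interval $[0,T]$, with $u=\varphi$ and $B=1+\delta-c_0e^{-\mu t}P_t$. Its hypotheses hold for small $x_0$. At a contact point, \eqref{contact}, \eqref{quad} and $|\psi(\xi^-)|\le1$ give
\[
c_0e^{-\mu t}\big(\mu P_t-k|\xi|^2\big)=\partial_tB\le\int\big\langle B(\xi^+)-B(\xi)\big\rangle\,d\nu\le c_0e^{-\mu t}\big(\mu P_t-2k|\xi|^2\big).
\]
This is impossible because $\xi\ne0$. Hence $|\varphi|\le B$, and we let $\delta\to0$.
\end{proof}

\noindent\textbf{End of proof of Theorem \ref{th3}.}
Lemma \ref{lem51} gives $\lambda(f(t))\ge ct$ for $0\le t\le1$. It also allows us to apply Lemma \ref{lem24} with $t_0=1$. Hence $\lambda(f(t))\ge c\min\{t,1\}$ for all $t\ge0$.

If $f_0$ is not carried by a line, then $\lambda(f_0)>0$, and continuity gives $\inf_{t\ge0}\lambda(f(t))>0$. Inequality \eqref{lower} then follows from Proposition \ref{prop31} with $t_0=0$, as for Theorem \ref{th1}. If $f_0$ is carried by a line, then $\rho(f_0)=0$. In that case we apply Proposition \ref{prop31} with $r_0=0$ and $t_0>0$, and let $t_0$ and $\eps$ tend to zero. This proves part 1).

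For part 2) we use the reduction to Kac's equation, as in \cite{D95,LX}. Let $g(t)$ be the image of $f(t)$ under $v\mapsto v_1$. It is an even probability measure, and $\hat f(t,\xi)=\hat g(t,|\xi|)$. By \eqref{bob}, $g$ is a solution of \eqref{kac} whose cross-section is the even extension of \eqref{bb}. Its initial datum satisfies \eqref{tail} and is different from $\delta_0$, and $\rho(f(t))=\rho(g(t))$. Theorem \ref{th2} therefore gives the formula for the radius. Since $\hat f(t,\cdot)$ is Lipschitz, the last assertion follows from \eqref{lip} as before. \qed

\end{document}
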